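\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\Id{\mathrm{Id}}

\begin{document}

\title{\LARGE{\textbf{A short proof of the invariant torus theorem\\ for ultra-differentiable Hamiltonians}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bounemoura and F\'ejoz proved that an invariant torus of a non-degenerate integrable Hamiltonian survives small ultra-differentiable perturbations, and stays in the same class, when its frequency satisfies their condition BR$_M$. We give a short, self-contained proof under the same hypotheses. The Hamiltonian is never transformed: the torus is the sum of a series of explicit corrections, each of which keeps it exactly Lagrangian. No frequency parameters, rational approximations, flows or inverse function theorem are needed. The argument also shows that the loss of width is arbitrarily small, and that the torus moves by $O(\varepsilon)$ rather than $O(\sqrt\varepsilon)$.
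\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Invariant tori in high regularity}

The aim of this note is to simplify the proof of the KAM theorem of Bounemoura and F\'ejoz~\cite{BF21}.

\bigskip

For analytic Hamiltonians, the persistence of Diophantine tori goes back to Kolmogorov~\cite{Kol54}, and R\"ussmann~\cite{Rus01} replaced the Diophantine condition by the weaker Bruno--R\"ussmann condition. For Gevrey Hamiltonians, Popov~\cite{Pop04} treated Diophantine frequencies by analytic approximation, and a Gevrey version of R\"ussmann's condition was reached in~\cite{BF19}. The theorem of~\cite{BF21} covers all these persistence statements. It allows the derivatives to grow like a general sequence $M$, and it adapts the arithmetic condition to $M$.

The proof in~\cite{BF21} first turns the frequencies into independent parameters. At each step, the frequency is approximated by $n$ rational vectors which, once their denominators are cleared, form a basis of $\Z^n$; their existence is a theorem of Bounemoura and Fischler~\cite{BFi13}. One then averages along each of these vectors and inverts a frequency map. This calls for ultra-differentiable estimates on flows and on inverse maps, and for the control of an infinite composition of transformations.

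Later work has dealt with neighbouring problems: linear cocycles~\cite{BCL21}, Gevrey vector fields on the torus under the optimal arithmetic condition~\cite{Bou22}, and the Siegel problem in ultra-differentiable classes~\cite{GM26}. We know of no other proof of the Hamiltonian theorem in the generality of~\cite{BF21}.

\subsection{Ultra-differentiable functions}

Let $\T^n=\R^n/\Z^n$ and let $B\subset\R^n$ be the open unit ball. For a vector or a matrix, $|\cdot|$ is the sum of the moduli of the entries. Fix a positive sequence $M=(M_l)_{l\in\N}$ with $M_0=M_1=1$, and put
\[ \mu_l:=M_{l+1}/M_l,\qquad N_l:=M_l/l!,\qquad \nu_l:=N_{l+1}/N_l. \]
Throughout, we make the two assumptions of~\cite{BF21}:
\begin{align}
&\text{the sequence $(\nu_l)$ is non-decreasing,}\tag{H1}\label{H1}\\
&l^{-1}\ln\mu_l\to0\ \text{ as } l\to+\infty.\tag{H2}\label{H2}
\end{align}
A smooth function $g$ on $\T^n$ or on $\T^n\times B$ is \emph{$(M,s)$-ultra-differentiable}, with \emph{width} $s>0$, if
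\[ |g|_{M,s}:=\frac{4\pi^2}{3}\,\sup_{x,\alpha}\frac{(|\alpha|+1)^2s^{|\alpha|}|\partial^\alpha g(x)|}{M_{|\alpha|}}<\infty. \]
The sequence $M_l=l!$ gives analytic functions, and powers of $l!$ give the Gevrey classes.

\subsection{The arithmetic condition}

The \emph{Cauchy function} of $M$ is
\[ C(\sigma):=\sup_{l\in\N}\mu_le^{-\sigma l},\qquad \sigma>0. \]
It is finite by~\eqref{H2}, continuous, and strictly decreasing as long as it exceeds $1$. It tends to $+\infty$ as $\sigma\to0$, because $\mu_l\geq l+1$. Hence it has a decreasing inverse $C^{-1}(y)$ for large $y$.

For a non-resonant $\omega\in\R^n$, let
\[ \Psi_\omega(Q):=\max\{|k\cdot\omega|^{-1}\;|\;k\in\Z^n,\ 0<|k|\leq Q\},\qquad Q\geq1. \]
Choose a continuous non-decreasing $\Psi$ with $\Psi_\omega(Q)\leq\Psi(Q)\leq\Psi_\omega(Q+1)$, and set $\Delta(Q):=Q\Psi(Q)$. The condition introduced in~\cite{BF21} is
\begin{equation}\label{BRM}\tag{$\mathrm{BR}_M$}
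\int^{+\infty}C^{-1}\big(c\Delta^{-1}(x)\big)\frac{dx}{x}<\infty\qquad\text{for every } c>0.
\end{equation}

\subsection{The KAM theorem}

Consider on $\T^n\times B$ the Hamiltonian
\begin{equation}\label{Ham}\tag{$*$}
H(\theta,I)=h(I)+\varepsilon f(\theta,I),\qquad \omega:=\nabla h(0),
\end{equation}
with vector field $X_H=(\nabla_IH,-\nabla_\theta H)$, and write $\Theta_0(\theta):=(\theta,0)$.

\begin{Main}\label{main}
Let $M$ satisfy~\eqref{H1} and~\eqref{H2}, and let $H$ be as in~\eqref{Ham} with $h$ and $f$ $(M,s)$-ultra-differentiable. Suppose that $\det\nabla^2h(0)\neq0$ and that $\omega$ satisfies~\eqref{BRM}. For every $0<s'<s$ there are $\varepsilon_0>0$ and $c\geq1$ such that, for $0\leq\varepsilon\leq\varepsilon_0$, there is an embedding $\Theta:\T^n\to\T^n\times B$ with
\[ X_H\circ\Theta=D\Theta\,\omega,\qquad |\Theta-\Theta_0|_{M,s'}\leq c\,\varepsilon. \]
In particular $\Theta(\T^n)$ is invariant and quasi-periodic with frequency $\omega$.
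\end{Main}

This contains the main KAM theorem of~\cite{BF21} (the first theorem of \S1.5 in the arXiv version), which provides some $s'<s$ and the bound $c\sqrt\varepsilon$. We do not revisit the other results of that memoir, such as the Nekhoroshev estimates.

\bigskip

The proof rests on two observations. First, the Cauchy estimate also controls the error made by cutting off high Fourier modes. Therefore~\eqref{BRM} says exactly what is needed to solve the cohomological equation infinitely many times, with a fixed small relative error, a geometric growth of the constants, and a small total loss of width (Lemma~\ref{lem:coho}). Second, an approximately invariant Lagrangian torus can be improved by an explicit formula which keeps it Lagrangian (formula~\eqref{eq:corr}). The only composition to be estimated is then that of the fixed Hamiltonian with the current torus.

The ingredients have well-known sources. The Cauchy function, and the choice of the losses of width in terms of $C^{-1}$ and $\Delta^{-1}$, come from~\cite{BF21}. Correcting a parametrization instead of the Hamiltonian is the method of Salamon and Zehnder~\cite{SZ89} and of de la Llave, Gonz\'alez, Jorba and Villanueva~\cite{LGJV05}. The closest scheme to ours is that of Villanueva~\cite{Vil17}, for analytic systems and Diophantine frequencies. He splits invariance into three conditions (Lagrangian character, energy and frequency) and follows three errors; here the first error is identically zero. Linearly convergent iterations with Fourier truncation are due to R\"ussmann~\cite{Rus10} and P\"oschel~\cite{Pos11}, and were used in ultra-differentiable classes in~\cite{BCL21}. Finally, our norm is a variant of the Gevrey norm of Marco and Sauzin~\cite{MS02}. Its composition estimate combines majorant series, as in~\cite{BF21}, with a classical inequality on log-convex sequences (see~\cite{BM04}); for series in one variable the same estimate appears in~\cite[Lemmas 3.3--3.5]{GM26}. No result of these papers is used below.

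\section{Estimates on ultra-differentiable functions}\label{sec:est}

For a smooth function $g$ on $\T^n$ or $\T^n\times B$, and $r>0$, we set
\[ m_l(g):=\max_{|\alpha|=l}\sup|\partial^\alpha g|,\qquad \|g\|_r:=\sum_{l\geq0}\frac{m_l(g)}{M_l}\,r^l\in[0,+\infty]. \]
For vectors and matrices we add up the norms of the entries. This norm increases with $r$, dominates the uniform norm, and is invariant under translations of $\T^n$. From the definitions, for scalar $g$ and $s'<r$,
\begin{equation}\label{eq:compare}
\|g\|_s\leq|g|_{M,s},\qquad |g|_{M,s'}\leq\frac{4\pi^2}{3}\sup_{l}\big((l+1)^2(s'/r)^l\big)\,\|g\|_r.
\end{equation}

\subsection{Derivatives, products and compositions}

\begin{lemma}\label{lem:calc}
For $r,\sigma>0$ the following hold.
\begin{itemize}
\item[$(i)$] $\|\partial_ig\|_{re^{-\sigma}}\leq r^{-1}C(\sigma)\|g\|_r$.
\item[$(ii)$] $\|g_1g_2\|_r\leq\|g_1\|_r\|g_2\|_r$.
\item[$(iii)$] If $g$ is defined on $\T^n\times B$ and $z:\T^n\to\R^{2n}$ satisfies $\|z\|_r\leq\rho<1$, then
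\[ \|g\circ(\Theta_0+z)\|_r\leq\|g\|_{r+\rho}. \]
\end{itemize}
\end{lemma}

\begin{proof}
Item $(i)$ follows from $m_l(\partial_ig)\leq m_{l+1}(g)$ and $e^{-\sigma l}/M_l\leq C(\sigma)/M_{l+1}$.

For formal series with non-negative coefficients, let $\ll$ denote coefficientwise inequality, and put $\langle\sum a_lt^l\rangle:=\sum a_lr^l/N_l$. Let $g^*(t):=\sum m_l(g)t^l/l!$, so that $\|g\|_r=\langle g^*\rangle$. Then $g^*$ is the smallest series such that $g^*(\sum_iX_i)$ majorizes the Taylor series of $g$, in the variables $X_i$, at every point. Multiplying and substituting Taylor series, we get
\[ (g_1g_2)^*\ll g_1^*g_2^*,\qquad \big(g\circ(\Theta_0+z)\big)^*\ll g^*\circ Z,\qquad Z(t):=t+\sum_{i=1}^{2n}\big(z_i^*(t)-z_i^*(0)\big). \]
By~\eqref{H1} and $\nu_0=1$, for $p\geq0$ and $l\geq1$,
\begin{equation}\label{eq:N}
N_{p+l}=N_p\,\nu_p\,\nu_{p+1}\cdots\nu_{p+l-1}\geq\nu_pN_pN_l.
\end{equation}
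In particular $N_{p+l}\geq N_pN_l$ for all $p,l\geq0$. So $\langle\cdot\rangle$ is submultiplicative, which gives $(ii)$.

The series $Z$ has only terms of degree $l\geq1$, and $Z^q$ has only terms of degree $p\geq q$. Thus~\eqref{eq:N} gives $\langle Z^{q+1}\rangle\leq\nu_q^{-1}\langle Z^q\rangle\langle Z\rangle$, and by induction $\langle Z^q\rangle\leq\langle Z\rangle^q/N_q$. Since $\langle Z\rangle\leq r+\rho$,
\[ \langle g^*\circ Z\rangle=\sum_{q\geq0}\frac{m_q(g)}{q!}\langle Z^q\rangle\leq\sum_{q\geq0}\frac{m_q(g)}{M_q}(r+\rho)^q=\|g\|_{r+\rho}.\qedhere \]
\end{proof}

\subsection{The cohomological equation}

We write $[g]$ for the average of $g$ over $\T^n$, and $\partial_\omega:=\omega\cdot\nabla$. The next lemma is the only place where~\eqref{BRM} is used.

\begin{lemma}\label{lem:coho}
Let $\omega$ satisfy~\eqref{BRM}, and let $0<a<b$ and $\kappa>0$. There exist $j_0\in\N$, widths $b=r_{j_0}>r_{j_0+1}>\cdots>a$ and linear operators $R_j$ on $C^\infty(\T^n,\R)$ such that, for all $j\geq j_0$ and all $g$,
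\begin{align}
\|\nabla g\|_{r_{j+1}}&\leq2^j\|g\|_{r_j},\label{eq:der}\\
\|R_jg\|_{r_j}+\|\nabla R_jg\|_{r_j}&\leq2^j\|g\|_{r_j},\label{eq:sol}\\
\|g-[g]-\partial_\omega R_jg\|_{r_{j+1}}&\leq\kappa\|g\|_{r_j}.\label{eq:err}
\end{align}
\end{lemma}

\begin{proof}
Fix a smooth even function $\chi:\R^n\to[0,1]$, supported in $\{|x|\leq1\}$, with $\chi(0)=1$. Write $\chi(x)=\int K(y)e^{2\pi ix\cdot y}dy$. Then $K$ is a Schwartz function with $\int K=1$, and we put $\gamma:=\int|y||K(y)|dy$. For large $j$, define
\[ Q_j:=\Delta^{-1}\big(2^{j/(n+2)}\big),\qquad \sigma_j:=C^{-1}\Big(\frac{\kappa a}{n\gamma}Q_j\Big). \]
By the integral test and the substitution $x=2^{j/(n+2)}$, condition~\eqref{BRM} gives $\sum\sigma_j<\infty$. Take $j_0$ so large that $\sum_{j\geq j_0}\sigma_j<\ln(b/a)$, and let $r_{j_0}:=b$, $r_{j+1}:=r_je^{-\sigma_j}$. Then $r_j>a$, and Lemma~\ref{lem:calc}$(i)$ yields
\begin{equation}\label{eq:cauchy}
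\|\nabla g\|_{r_{j+1}}\leq\kappa\gamma^{-1}Q_j\|g\|_{r_j}.
\end{equation}

Expand $g=\sum g_ke_k$ with $e_k(\theta)=e^{2\pi ik\cdot\theta}$, and set
\[ R_jg:=\sum_{0<|k|\leq Q_j}\frac{\chi(k/Q_j)}{2\pi i\,k\cdot\omega}\,g_ke_k, \]
which is real since $\chi$ is even. We have
\[ [g]+\partial_\omega R_jg=\sum_k\chi(k/Q_j)g_ke_k=\int_{\R^n}g(\,\cdot+y/Q_j)K(y)\,dy. \]
By translation invariance, $\|g(\,\cdot+y/Q_j)-g\|_r\leq Q_j^{-1}|y|\,\|\nabla g\|_r$. So the left-hand side of~\eqref{eq:err} is at most $\gamma Q_j^{-1}\|\nabla g\|_{r_{j+1}}$, and~\eqref{eq:err} follows from~\eqref{eq:cauchy}.

Next, $\|g_ke_k\|_r\leq\|g\|_r$, because $|\partial^\alpha(g_ke_k)|=|(\partial^\alpha g)_k|\leq\sup|\partial^\alpha g|$. As $R_jg$ has at most $(3Q_j)^n$ terms,
\begin{equation}\label{eq:crude}
\|R_jg\|_r+\|\nabla R_jg\|_r\leq2(3Q_j)^n\Delta(Q_j)\|g\|_r.
\end{equation}
Since $Q_j\leq\Delta(Q_j)/\Psi(1)$, the factors in~\eqref{eq:cauchy} and~\eqref{eq:crude} are $O(\Delta(Q_j)^{n+1})=o(2^j)$. Hence~\eqref{eq:der} and~\eqref{eq:sol} hold if $j_0$ was chosen large enough.
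\end{proof}

We let $R_j$ act componentwise on vector-valued functions; the three estimates are unchanged.

\section{Proof of the KAM theorem}\label{sec:KAM}

\subsection{Approximately invariant Lagrangian tori}\label{sec:tori}

We consider smooth maps
\[ \Theta=\Theta_0+(u,v):\theta\mapsto(\theta+u(\theta),v(\theta)),\qquad u,v:\T^n\to\R^n, \]
and we write $U:=\Id+Du$, where $D$ is the Jacobian matrix. Call $p:\T^n\to\R^n$ \emph{closed} if $Dp$ is symmetric; constants and gradients are closed. We say that $\Theta$ is \emph{Lagrangian} if $U^\top v$ is closed. Since $D(U^\top v)=U^\top Dv+\sum_iv_i\nabla^2u_i$, this is equivalent to
\begin{equation}\label{eq:lag}
U^\top Dv=(Dv)^\top U.
\end{equation}
The \emph{energy error} and the \emph{frequency error} of $\Theta$ are
\[ E:=H\circ\Theta-[H\circ\Theta],\qquad F:=\nabla_IH\circ\Theta-U\omega. \]

\begin{lemma}\label{lem:inv}
If $\Theta$ is Lagrangian, $U$ is invertible and $E=0$, $F=0$, then $X_H\circ\Theta=D\Theta\,\omega$.
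\end{lemma}

\begin{proof}
The angular component of this equation is $F=0$. Differentiating $E=0$, and using $F=0$ and~\eqref{eq:lag}, we find
\[ 0=U^\top\nabla_\theta H\circ\Theta+(Dv)^\top U\omega=U^\top(\nabla_\theta H\circ\Theta+Dv\,\omega), \]
which gives the other component.
\end{proof}

Now fix $s'<a<b<s$ and $0<\rho\leq1/2$ with $b+\rho<s$. The size of a displacement will be measured by
\[ \|(u,v)\|'_r:=\|u\|_r+\|Du\|_r+\|v\|_r. \]
The notation $x\lesssim y$ means $x\leq cy$ for a constant $c$ depending only on $n,M,h,f,s,a,b,\rho$. Such constants never depend on $\varepsilon$, $\kappa$, $j_0$ or $j$.

Assume that $\varepsilon\leq\rho$, $a\leq r\leq b$ and $\|\Theta-\Theta_0\|'_r\leq\rho$. Then
\begin{equation}\label{eq:bounds}
\|U\|_r\leq n+1,\qquad \|U^{-1}\|_r\leq n+1,\qquad \|(\partial^\alpha H)\circ\Theta\|_r\lesssim1\quad(|\alpha|\leq3).
\end{equation}
Indeed, $U^{-1}$ is given by a Neumann series, as $\|Du\|_r\leq1/2$. The last bound follows from Lemma~\ref{lem:calc}$(iii)$, because $\|\partial^\alpha H\|_{b+\rho}\lesssim1$ by~\eqref{eq:compare} and Lemma~\ref{lem:calc}$(i)$. Moreover the \emph{twist matrix}
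\[ S:=U^{-1}(\nabla_I^2H\circ\Theta)\,U^{-\top} \]
converges uniformly to the invertible matrix $\nabla^2h(0)$ as $\rho\to0$, uniformly in such $\Theta$ and $\varepsilon$. We fix $\rho$ once and for all so small that $[S]$ is invertible and
\begin{equation}\label{eq:twist}
\|S\|_r\lesssim1,\qquad |[S]^{-1}|\lesssim1.
\end{equation}

\subsection{KAM step}\label{sec:step}

Given $\kappa>0$, let $j_0$, $r_j$ and $R_j$ be provided by Lemma~\ref{lem:coho}, and set
\[ \delta_j(\Theta):=2^j\|E\|_{r_j}+\|F\|_{r_j}. \]

\begin{proposition}\label{prop:step}
There exist $\kappa>0$ and $c_0\geq1$ with the following property. Let $\varepsilon\leq\rho$, let $j\geq j_0$, and let $\Theta$ be Lagrangian with
\[ \|\Theta-\Theta_0\|'_{r_j}\leq\rho/2,\qquad \delta_j(\Theta)\leq32^{-j}\kappa. \]
Then there is a Lagrangian $\Theta_+$ such that
\[ \|\Theta_+-\Theta\|'_{r_{j+1}}\leq c_0\,4^j\delta_j(\Theta),\qquad \delta_{j+1}(\Theta_+)\leq\delta_j(\Theta)/32. \]
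\end{proposition}

\begin{proof}
Write $\lambda=2^j$, $r=r_j$, $r_+=r_{j+1}$, $R=R_j$ and $\delta=\delta_j(\Theta)$, so that $\lambda^5\delta\leq\kappa$. The symbol $O(x)$ stands for a function on $\T^n$ whose norm $\|\cdot\|_{r_+}$ is $\lesssim x$. We use Lemma~\ref{lem:calc}$(ii)$, \eqref{eq:bounds} and~\eqref{eq:twist} freely.

\medskip
\textit{1. The correction}
\medskip

Define
\[ \eta:=\beta-\nabla RE,\qquad G:=U^{-1}F+S\eta,\qquad \xi:=RG, \]
where the constant vector $\beta:=[S]^{-1}[S\nabla RE-U^{-1}F]$ is chosen so that $[G]=0$. By~\eqref{eq:sol} we have $\|\nabla RE\|_r\leq\delta$, and therefore
\[ \|\eta\|_r\lesssim\delta,\qquad \|G\|_r\lesssim\delta,\qquad \|\xi\|_r\lesssim\lambda\delta. \]
Let $\Theta_+:=\Theta+w$, where $w=(\hat u,\hat v)$ is given by
\begin{equation}\label{eq:corr}
\hat u:=U\xi,\qquad U_+:=U+D\hat u,\qquad \hat v:=U_+^{-\top}\big((Dv)^\top\hat u+\eta\big).
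\end{equation}
Here $\|\hat u\|_r\lesssim\lambda\delta$, so~\eqref{eq:der} gives $D\hat u=O(\lambda^2\delta)$; it also gives $Dv=O(\lambda)$. Since $\lambda^2\delta\leq\kappa$, for small $\kappa$ we have $\|U_+-\Id\|_{r_+}\leq1/2$. Thus $U_+^{-1}$ exists and is $O(1)$, and
\begin{equation}\label{eq:size}
\|w\|'_{r_+}\lesssim\lambda^2\delta.
\end{equation}
This is the first estimate of the proposition. For small $\kappa$ it implies $\|w\|'_{r_+}\leq\rho/2$, so that~\eqref{eq:bounds} holds, at width $r_+$, for every $\Theta+tw$ with $0\leq t\leq1$. Finally $\Theta_+$ is Lagrangian, because
\[ U_+^\top(v+\hat v)=U^\top v+(D\hat u)^\top v+(Dv)^\top\hat u+\eta=U^\top v+\nabla(v\cdot\hat u)+\eta \]
is a sum of closed terms.

\medskip
\textit{2. Taylor expansion}
\medskip

By~\eqref{eq:corr} and~\eqref{eq:lag},
\[ U^\top\hat v=U^\top Dv\,\xi+\eta-(D\hat u)^\top\hat v, \]
and the last term is $O(\lambda^4\delta^2)$ by~\eqref{eq:size}. Hence
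\[ w=D\Theta\,\xi+(0,U^{-\top}\eta)+O(\lambda^4\delta^2). \]
Let $g$ be $H$ or a component of $\nabla_IH$. In Taylor's formula for $g\circ(\Theta+w)$, the remainder $\int_0^1(1-t)\big(\nabla^2g\circ(\Theta+tw)\big)w\cdot w\,dt$ is $O(\lambda^4\delta^2)$ as well. By the chain rule,
\begin{equation}\label{eq:taylor}
g\circ\Theta_+=g\circ\Theta+D(g\circ\Theta)\,\xi+(\nabla_Ig\circ\Theta)\cdot U^{-\top}\eta+O(\lambda^4\delta^2).
\end{equation}

\medskip
\textit{3. New errors}
\medskip

By~\eqref{eq:der}, both $DE\,\xi$ and $DF\,\xi$ are $O(\lambda^2\delta^2)$. Take first $g=H$ in~\eqref{eq:taylor}. We have $D(H\circ\Theta)=DE$ and
\[ (U\omega+F)\cdot U^{-\top}\eta=\omega\cdot\eta+O(\delta^2)=\omega\cdot\beta-\partial_\omega RE+O(\delta^2). \]
After subtracting averages, we obtain
\begin{equation}\label{eq:newE}
E_+=E-\partial_\omega RE+O(\lambda^4\delta^2).
\end{equation}
Take next for $g$ the components of $\nabla_IH$. Since $D(U\omega)=\partial_\omega U$, and by the definition of $U_+$,
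\begin{align*}
\nabla_IH\circ\Theta_+&=U\omega+F+(\partial_\omega U)\xi+US\eta+O(\lambda^4\delta^2),\\
U_+\omega&=U\omega+(\partial_\omega U)\xi+U\partial_\omega\xi.
\end{align*}
The difference of these two lines is
\begin{equation}\label{eq:newF}
F_+=U(G-\partial_\omega RG)+O(\lambda^4\delta^2).
\end{equation}
As $[E]=0$ and $[G]=0$, estimate~\eqref{eq:err} applies to~\eqref{eq:newE} and~\eqref{eq:newF}, and gives
\[ \delta_{j+1}(\Theta_+)=2\lambda\|E_+\|_{r_+}+\|F_+\|_{r_+}\lesssim\kappa\lambda\|E\|_r+\kappa\|G\|_r+\lambda^5\delta^2\lesssim\kappa\delta. \]
The implicit constant does not depend on $\kappa$, so $\delta_{j+1}(\Theta_+)\leq\delta/32$ when $\kappa$ is small enough.
\end{proof}

\subsection{Iteration and convergence}\label{sec:iter}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\kappa$ and $c_0$ as in Proposition~\ref{prop:step}; this also fixes $j_0$. We start from $\Theta^{j_0}:=\Theta_0$, which is Lagrangian and has errors
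\[ E=\varepsilon\big(f(\cdot,0)-[f(\cdot,0)]\big),\qquad F=\varepsilon\nabla_If(\cdot,0). \]
Hence $\delta_{j_0}(\Theta_0)\leq32^{-j_0}c_1\varepsilon$ for some $c_1\geq1$ independent of $\varepsilon$. Let $\varepsilon$ be so small that
\[ c_1\varepsilon\leq\kappa,\qquad 2c_0c_1\varepsilon\leq\rho/2. \]
By induction, Proposition~\ref{prop:step} produces Lagrangian maps $\Theta^j$, $j\geq j_0$, with
\[ \delta_j(\Theta^j)\leq32^{-j}c_1\varepsilon,\qquad \|\Theta^{j+1}-\Theta^j\|'_{r_{j+1}}\leq8^{-j}c_0c_1\varepsilon. \]
Indeed, the first bound at rank $j$ gives $\delta_j(\Theta^j)\leq32^{-j}\kappa$. The second, summed over the previous ranks, gives $\|\Theta^j-\Theta_0\|'_{r_j}\leq2c_0c_1\varepsilon\leq\rho/2$. So the proposition applies again.

Since $r_j>a$, the sequence $\Theta^j$ converges with all its derivatives to a map $\Theta=\Theta_0+(u,v)$ satisfying $\|\Theta-\Theta_0\|'_a\leq2c_0c_1\varepsilon$. The limit is Lagrangian and its two errors vanish. As $|Du|$ and $|v|$ are at most $1/4$, the map $\theta\mapsto\theta+u(\theta)$ is a diffeomorphism of $\T^n$, and $\Theta$ is an embedding into $\T^n\times B$. Lemma~\ref{lem:inv} gives $X_H\circ\Theta=D\Theta\,\omega$. Finally, \eqref{eq:compare} with $r=a$ gives $|\Theta-\Theta_0|_{M,s'}\leq c\,\varepsilon$.
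\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{LGJV05}

\bibitem[BM04]{BM04} E.~Bierstone and P.~Milman, \emph{Resolution of singularities in Denjoy--Carleman classes}, Selecta Math. \textbf{10} (2004), 1--28.

\bibitem[Bou22]{Bou22} A.~Bounemoura, \emph{Optimal linearization of vector fields on the torus in non-analytic Gevrey classes}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{39} (2022); arXiv:2006.05673.

\bibitem[BCL21]{BCL21} A.~Bounemoura, C.~Chavaudret and S.~Liang, \emph{Reducibility of ultra-differentiable quasi-periodic cocycles under an adapted arithmetic condition}, Proc. Amer. Math. Soc. \textbf{149} (2021); arXiv:1912.06411.

\bibitem[BF19]{BF19} A.~Bounemoura and J.~F\'ejoz, \emph{KAM, $\alpha$-Gevrey regularity and the $\alpha$-Bruno--R\"ussmann condition}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{19} (2019); arXiv:1705.06909.

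\bibitem[BF21]{BF21} A.~Bounemoura and J.~F\'ejoz, \emph{Hamiltonian perturbation theory for ultra-differentiable functions}, Mem. Amer. Math. Soc. \textbf{270} (2021), no.~1319; arXiv:1710.01156.

\bibitem[BFi13]{BFi13} A.~Bounemoura and S.~Fischler, \emph{A Diophantine duality applied to the KAM and Nekhoroshev theorems}, Math. Z. \textbf{275} (2013), 1135--1167.

\bibitem[GM26]{GM26} J.~P. Gaiv\~ao and T.~Morgadinho, \emph{A KAM-type proof of the Siegel--Brjuno linearization theorem in ultradifferentiable classes}, arXiv:2612.15299 (2026).

\bibitem[Kol54]{Kol54} A.~N. Kolmogorov, \emph{On conservation of conditionally periodic motions for a small change in Hamilton's function}, Dokl. Akad. Nauk SSSR \textbf{98} (1954), 527--530.

\bibitem[LGJV05]{LGJV05} R.~de la Llave, A.~Gonz\'alez, \`A.~Jorba and J.~Villanueva, \emph{KAM theory without action-angle variables}, Nonlinearity \textbf{18} (2005), 855--895.

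\bibitem[MS02]{MS02} J.-P. Marco and D.~Sauzin, \emph{Stability and instability for Gevrey quasi-convex near-integrable Hamiltonian systems}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{96} (2002), 199--275.

\bibitem[Pop04]{Pop04} G.~Popov, \emph{KAM theorem for Gevrey Hamiltonians}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 1753--1786.

\bibitem[P\"os11]{Pos11} J.~P\"oschel, \emph{KAM \`a la R}, Regul. Chaotic Dyn. \textbf{16} (2011), 17--23.

\bibitem[R\"us01]{Rus01} H.~R\"ussmann, \emph{Invariant tori in non-degenerate nearly integrable Hamiltonian systems}, Regul. Chaotic Dyn. \textbf{6} (2001), 119--204.

\bibitem[R\"us10]{Rus10} H.~R\"ussmann, \emph{KAM iteration with nearly infinitely small steps in dynamical systems of polynomial character}, Discrete Contin. Dyn. Syst. Ser. S \textbf{3} (2010), 683--718.

\bibitem[SZ89]{SZ89} D.~Salamon and E.~Zehnder, \emph{KAM theory in configuration space}, Comment. Math. Helv. \textbf{64} (1989), 84--132.

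\bibitem[Vil17]{Vil17} J.~Villanueva, \emph{A new approach to the parameterization method for Lagrangian tori of Hamiltonian systems}, J. Nonlinear Sci. \textbf{27} (2017), 495--530.

\end{thebibliography}

\end{document}
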